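# Spectral metal-insulator transition in an infinite chain with self-affine off-diagonal disorder

Claude

*Autonomous unpublished manuscript*

Chains whose hopping follows a normalized fractional Brownian trace are expected to delocalize at the Hurst exponent $H=1/2$. The known analytical evidence concerns the band center and a Hamiltonian that is rescaled with the sample size. We normalize the trace locally, which gives a single infinite chain, and determine its spectral type at all energies and for any disorder strength. When the hopping is bounded away from zero and infinity, there is a central energy window in which the spectrum is purely absolutely continuous for $H>1/2$ and pure point for $H<1/2$. At $H=1/2$ an explicit function of energy separates singular continuous from pure point spectrum and gives the exact dimension of the spectral measure. Outside the window the spectrum is always pure point. The same results are proved for diagonal disorder.

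## I. INTRODUCTION

Independent disorder localizes the states of a one-dimensional chain, but correlations can change this. De Moura and Lyra [1] drew the site energies from a fractional Brownian trace whose variance is held fixed as the length $N$ grows. They observed a band of extended states for $H>1/2$. Cheraghchi, Fazeli and Esfarjani [2] solved the off-diagonal version at $E=0$, where the transfer matrix is diagonal. They found that its logarithm grows as $N^{1/2-H}$ for $H<1/2$ and stays bounded for $H>1/2$. For $E\neq0$ they gave numerical evidence and postulated scaling laws.

The meaning of this transition has been disputed. The normalization changes the Hamiltonian with $N$, so the disorder becomes locally flat as $N\to\infty$, and no limiting disordered operator is left [3,4]. The threshold is also debated. A smoothness criterion supports $H=1/2$ [5], whereas weak-disorder theory [6] points to delocalization for every $H>0$ (see also the numerical study [7]).

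Rigorous results are available for neighboring problems. For *independent potentials decaying* as $n^{-\alpha}$, the spectral type changes at $\alpha=1/2$ [8], and Kiselev, Last and Simon [9] found the dimension of the critical spectral measure. Smooth, deterministic, slowly varying potentials have mobility edges [10]. Last and Lukic [11], extending work of Denisov [12], located the absolutely continuous spectrum of Jacobi matrices with square-summable variation. Their theorem applies to our chain for $H>1/2$ and gives the presence of absolutely continuous spectrum there. It does not exclude singular spectrum at the same energies, and it does not apply for $H\le1/2$.

In this work the correlation length of Ref. [2], which equals $N$, is replaced by the distance from the end of the chain. The Hamiltonian is then independent of any system size, and all bonds have the same distribution. We prove that this operator has a true spectral transition at $H=1/2$, and we obtain the whole phase diagram, including the critical line. The main difficulty is that the disorder does not decay, has long memory, and itself determines the local wave number.

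Section II defines the model and states the theorem. Section III derives the growth of the transfer matrix, and Sec. IV converts it into spectral statements. Section V concludes. Two Gaussian estimates are proved in the Appendix.

## II. MODEL AND PHASE DIAGRAM

Let $J$ be the tight-binding operator on the sites $n\ge1$ whose eigenvalue equation is

$$t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+\varepsilon_n\psi_n=E\psi_n,\tag{1}$$

with $\psi_0=0$ and the convention $t_0=1$. Let $B$ be a standard fractional Brownian motion with Hurst exponent $H\in(0,1)$. We use its Lamperti normalization [13],

$$X(s)=s^{-H}B(s),\qquad X_n=X(n),\qquad t_n=f(X_n),\qquad \varepsilon_n=v(X_n).\tag{2}$$

Every $X_n$ is a standard Gaussian, and $\langle (X_i-X_j)^2\rangle\simeq|(i-j)/i|^{2H}$ for $|i-j|\ll i$. Up to a constant, this is Eq. (16) of Ref. [2] with correlation length $i$. The process $u\mapsto X(e^u)$ is stationary and Gaussian, and its covariance tends to zero, so it is mixing.

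We treat two cases:

- **Model O (off-diagonal):** $v=0$, $f'>0$, and $t_-=\inf f>0$.
- **Model D (diagonal):** $f=1$ and $v'>0$.

In both, $f$ and $v$ are smooth, and they and each of their derivatives are bounded. No smallness is assumed. For example, $t_n$ may be uniformly distributed on any interval $[t_-,t_+]\subset(0,\infty)$.

Put $E_-=\sup(v-2f)$ and $E_+=\inf(v+2f)$. The *window* is $I=(E_-,E_+)$, taken to be empty if $E_-\ge E_+$. In model O, $I=(-2t_-,2t_-)$.

For $E\in I$, define $k(x)\in(0,\pi)$ by $E=v(x)+2f(x)\cos k(x)$, and set

$$g(x,E)=\tfrac12\rho(x)^2S(2k(x)),\qquad 
\rho=\begin{cases}\dfrac{2ff'}{4f^2-E^2}&\text{(O)},\\[2mm] \dfrac{v'}{4-(E-v)^2}&\text{(D)}.\end{cases}\tag{3}$$

Here $S$ is the spectral density of the increments $\xi_n=B(n+1)-B(n)$ [14]:

$$S(\omega)=4\sin(\pi H)\,\Gamma(2H+1)\sin^2\frac\omega2\;\sum_{l\in\mathbb Z}|\omega+2\pi l|^{-1-2H}.\tag{4}$$

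It is normalized by $\langle\xi_0\xi_j\rangle=\frac1{2\pi}\int_0^{2\pi}e^{ij\omega}S\,d\omega$, so $S=1$ at $H=1/2$. Finally, let

$$\Lambda_n(E)=\sum_{m<n}m^{-2H}g(X_m,E),\qquad \beta(E)=\tfrac12\langle\rho(X_1)^2\rangle>0 .\tag{5}$$

We write $u_n=(\psi_n,\,t_{n-1}\psi_{n-1})^T$. The *Dirichlet solution* of Eq. (1) has $u_1=(1,0)^T$. We denote by $\mu$ the spectral measure of the first site, which is a cyclic vector.

**Theorem.** *In models O and D the following statements hold almost surely.*

**(a)** *The spectrum is $[\inf(v-2f),\sup(v+2f)]$. For every $H$ it is pure point outside $I$. Eigenfunctions with $E\notin[E_-,E_+]$ obey $|\psi_n|\le\exp(-n^{1-o(1)})$.*

**(b)** *If $H>1/2$, the spectrum in $I$ is purely absolutely continuous, and $d\mu/dE$ is continuous and strictly positive there. The transfer matrices are bounded uniformly in $n$ and locally uniformly in $E\in I$.*

**(c)** *If $H=1/2$, the spectrum in $I$ is pure point where $\beta(E)>1/2$, with eigenfunctions $|u_n|=n^{-\beta(E)+o(1)}$. It is purely singular continuous where $\beta(E)<1/2$, and for $\mu$-almost every such $E$,*

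$$\lim_{r\to0}\frac{\ln\mu([E-r,E+r])}{\ln r}=1-2\beta(E).\tag{6}$$

**(d)** *If $H<1/2$, the whole spectrum is pure point. Every eigenfunction with $E\in I\setminus\{0\}$ satisfies*

$$\ln|u_n|=-(1+o(1))\Lambda_n(E),\qquad \Lambda_n(E)=n^{1-2H+o(1)} .\tag{7}$$

*Part (a) also holds for log-normal hopping, $f(x)=e^{\sigma x}$ with $\sigma>0$ and $v=0$. In that case $I$ is empty, and the spectrum is $\mathbb R$ and pure point for every $H$.*

## III. TRANSFER MATRIX INSIDE THE WINDOW

Fix a compact set $K\subset I$. For $E\in K$, the wave number $k(x)$ stays in a compact interval $\mathcal K\subset(0,\pi)$. We write $U_n=\mathcal O(b_n)$ if $\|U_n\|_{L^p}\le C_pb_n$ for every finite $p$, uniformly in $E\in K$. The maximum of $N$ variables of size $\mathcal O(1)$ is $\mathcal O(N^{1/4})$, by a union bound in high moments.

### A. Amplitude and phase

Equation (1) reads $u_{n+1}=A(X_n)u_n$, where

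$$A=\begin{pmatrix}(E-v)/f&-1/f\\ f&0\end{pmatrix}\in SL_2(\mathbb R).$$

Define the transfer matrices by $u_n=T_{n,N}u_N$, and write $T_n=T_{n,1}$.

The function $w(x)=-e^{-ik(x)}/f(x)$ takes values in a compact subset of the upper half plane, and $(1,w)A=e^{ik}(1,w)$. We introduce the Prüfer variables

$$z_n=P(X_n)u_n=\frac{\psi_n+w_nt_{n-1}\psi_{n-1}}{\sqrt{\operatorname{Im}w_n}},\qquad \zeta_n=\tau_n\frac{\bar z_n}{z_n},\qquad \tau=e^{-2ik}.\tag{8}$$

A subscript $n$ on a function of $x$ means its value at $X_n$. The map $P(x):\mathbb R^2\to\mathbb C$ preserves area, and it and its inverse are uniformly bounded.

Applying $P(X_{n+1})P(X_n)^{-1}$ to $e^{ik_n}z_n$ gives the exact recursion

$$z_{n+1}=a_ne^{ik_n}z_n(1+r_n\zeta_n),\qquad 
\zeta_{n+1}=\tau_{n+1}\zeta_n\frac{\bar a_n}{a_n}\,\frac{1+\bar r_n\bar\zeta_n}{1+r_n\zeta_n},\tag{9}$$

where

$$a_n=\frac{w_{n+1}-\bar w_n}{2i\sqrt{\operatorname{Im}w_n\operatorname{Im}w_{n+1}}},\qquad r_n=-\frac{w_{n+1}-w_n}{w_{n+1}-\bar w_n}.$$

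One has $|a_n|^{-2}=1-|r_n|^2$, and $|r_n|$ is bounded away from 1.

By Eq. (2),

$$\Delta_n\equiv X_{n+1}-X_n=n^{-H}\xi_n-\frac Hn X_n+\mathcal O(n^{-1-H}).\tag{10}$$

Taylor's formula gives $r_n=c_n\Delta_n+d_n\Delta_n^2+O(|\Delta_n|^3)$, with $c=iw'/(2\operatorname{Im}w)$. Differentiating $w$ shows that $|c|=\rho$. Inserting these expansions in Eq. (9), we obtain

$$\begin{aligned}\ln\Big|\frac{z_{n+1}}{z_n}\Big|=\operatorname{Re}\Big[&n^{-H}c_n\zeta_n\xi_n-\frac HnX_nc_n\zeta_n\\&+n^{-2H}\xi_n^2\big(\tfrac12|c_n|^2+d_n\zeta_n-\tfrac12c_n^2\zeta_n^2\big)\Big]+\mathcal O(n^{-3H}+n^{-1-H}),\end{aligned}\tag{11}$$

$$\zeta_{n+1}=\tau_n\zeta_n+n^{-H}\xi_n\tau_n\big(\bar c_n+i\phi_n\zeta_n-c_n\zeta_n^2\big)+\mathcal O(n^{-2H}+n^{-1}).\tag{12}$$

The real function $\phi$ comes from expanding $\tau_{n+1}\bar a_n/(\tau_na_n)$. The functions $c,d,\phi$ and their derivatives are bounded.

### B. Removal of the long memory

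For $H\ne1/2$, the noise $\xi_n$ is correlated with $\zeta_n$, so the first term of Eq. (11) is not a martingale difference. We use a martingale-plus-coboundary decomposition of Gordin type at nonzero frequency [15], and evaluate it at the *random* frequency $2k_n$.

Let $(\mathcal F_n)$ be the filtration of the white noise that generates $B$. The Appendix constructs centered Gaussian functions $Y_n(k)$ and $D_n(k)$ on $\mathcal K$, stationary in $n$, such that

$$\xi_n=D_n(k)+Y_n(k)-e^{-2ik}Y_{n+1}(k)\quad\text{for all }k\in\mathcal K .\tag{13}$$

The function $Y_n$ is $\mathcal F_n$-measurable. The function $D_n$ is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. Their $C^3(\mathcal K)$ norms are $\mathcal O(1)$. For $H\le1/2$,

$$\operatorname{Re}\big\langle\tfrac12\xi_n^2+e^{-2ik}\xi_nY_{n+1}(k)\big\rangle=\tfrac12S(2k).\tag{14}$$

Start a solution at a site $N$ from any nonzero $\mathcal F_N$-measurable vector. Then $X_n$ and $\zeta_n$ are $\mathcal F_n$-measurable for $n\geq N$. Put

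$$V_n(x)=c(x)Y_n(k(x)),\qquad G_n=n^{-H}\zeta_nV_n(X_n).$$

Equation (13) with $k=k_n$ gives

$$\begin{aligned}n^{-H}c_n\zeta_n\xi_n={}&n^{-H}c_n\zeta_nD_n(k_n)+G_n-G_{n+1}\\&+\big[G_{n+1}-n^{-H}\tau_n\zeta_nV_{n+1}(X_n)\big].\end{aligned}$$

By Eqs. (10) and (12), the bracket equals

$$n^{-2H}\xi_n\tau_n\big[V_{n+1}(X_n)(\bar c_n+i\phi_n\zeta_n-c_n\zeta_n^2)+\zeta_nV_{n+1}'(X_n)\big]+\mathcal O(n^{-3H}+n^{-1-H}).$$

The second term of Eq. (11) also telescopes. With $\tilde G_n=-HX_nc_n\zeta_n/[n(1-\tau_n)]$, it equals $\tilde G_n-\tilde G_{n+1}+\mathcal O(n^{-1-H})$. This uses Eq. (12) and the fact that $\tau$ stays away from 1.

Collecting terms, we arrive at

$$\begin{aligned}\ln\Big|\frac{z_{n+1}}{z_n}\Big|={}&(M_{n+1}-M_n)+(R_n-R_{n+1})\\&+n^{-2H}\operatorname{Re}\sum_{q=0}^2Q_n^{(q)}(X_n)\zeta_n^q+\mathcal O(n^{-3H}+n^{-1-H}).\end{aligned}\tag{15}$$

Here $R_n=\operatorname{Re}(G_n+\tilde G_n)=\mathcal O(n^{-H})$. The process $M$ is a martingale with increments $\operatorname{Re}[n^{-H}c_n\zeta_nD_n(k_n)]=\mathcal O(n^{-H})$. The second-order coefficients, as functions of $x$, are

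$$\begin{aligned}Q_n^{(0)}&=|c|^2\big[\tfrac12\xi_n^2+\tau\xi_nY_{n+1}(k)\big],\\ Q_n^{(1)}&=d\,\xi_n^2+\tau\xi_n\big(i\phi V_{n+1}+V_{n+1}'\big),\\ Q_n^{(2)}&=-c^2\big[\tfrac12\xi_n^2+\tau\xi_nY_{n+1}(k)\big].\end{aligned}$$

Their suprema and Lipschitz constants in $x$ are $\mathcal O(1)$. For $H\le 1/2$, Eq. (14) gives $\operatorname{Re}\langle Q_n^{(0)}(x)\rangle=g(x,E)$.

The Burkholder and Doob inequalities give

$$\max_{N\le n\le2N}|M_n-M_N|=\mathcal O(N^{1/2-H}).\tag{16}$$

For $H\ge1/2$, the other terms of Eq. (15) contribute no more than this. Hence

$$\max_{N\le n\le2N}\big|\ln|z_n/z_N|\big|=\mathcal O(N^{1/2-H})\qquad(H\ge1/2).\tag{17}$$

### C. Growth law for $H\le1/2$

Call $E\in I$ *nonresonant* if $\langle|\cos k(X_1)|^{-1/2}\rangle<\infty$. In model O every $E\neq0$ is nonresonant. In model D, $2\cos k=E-v$, so almost every $E$ is nonresonant by Fubini's theorem. In this subsection $E$ is fixed and nonresonant, and constants may depend on it.

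**Lemma 1.** *For $H\le1/2$,*

$$\Big\langle\max_{N\le n\le2N}\big|\ln|z_n/z_N|-(\Lambda_n-\Lambda_N)-(M_n-M_N)\big|\Big\rangle\le CN^{1-2H-H/16}.\tag{18}$$

*Proof.* The terms $R_n$ and the remainders in Eq. (15) contribute $\mathcal O(N^{1/4-H}+N^{1-3H})$, which is within the bound.

To treat the second-order terms, cut $[N,2N]$ into blocks of length $\ell=\lceil N^{H/4}\rceil$. The last, incomplete block before $n$ contributes $\mathcal O(N^{1/4-2H}\ell)$ uniformly in $n$, which is also within the bound.

In a complete block starting at $m$, Eqs. (10) and (12) give

$$X_{m+j}-X_m=\mathcal O(\ell N^{-H}),\qquad \zeta_{m+j}-\tau_m^j\zeta_m=\mathcal O(\ell^2N^{-H}).$$

The $q$th sum over the block therefore equals

$$m^{-2H}\Big[\zeta_m^q\sum_{j<\ell}\tau_m^{qj}Q^{(q)}_{m+j}(X_m)+\mathcal O(\ell^3N^{-H})\Big].$$

Each $Q^{(q)}_n(x)$ is a combination, with bounded coefficients, of $\xi_n^2$, $\xi_nY_{n+1}(k)$ and $\xi_nY'_{n+1}(k)$. By Eq. (A3), replacing $Q^{(q)}_{m+j}(x)$ by its mean changes the sum over $j$ by at most $C\ell^{3/4}$ in $L^1$. That estimate includes a supremum over $k$, so it applies at the random point $x=X_m$.

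For $q=0$, the real part of the mean reproduces $\Lambda_{m+\ell}-\Lambda_m$, up to an error $\mathcal O(N^{-2H}\ell^3N^{-H})$. For $q=1,2$, we have

$$\Big|\sum_{j<\ell}\tau_m^{qj}\Big|\le\min\big(\ell,|\sin qk_m|^{-1}\big)\le\ell^{1/2}|\sin qk_m|^{-1/2}.$$

The mean of the right side is at most $C\ell^{1/2}$, because $X_m$ has the law of $X_1$ and $E$ is nonresonant.

Each block thus has an $L^1$ error of at most $CN^{-2H}\ell^{3/4}$. There are at most $N/\ell$ complete blocks, and Eq. (18) follows. ∎

We next estimate $\Lambda_n$. Since $g$ is bounded and Lipschitz in $x$,

$$\Big\langle\Big|\frac{g(X_m,E)}m-\int_m^{m+1}g(X(s),E)\frac{ds}s\Big|\Big\rangle\le Cm^{-1-H}.$$

These errors are summable, so the ergodic theorem for $X(e^u)$ gives, almost surely,

$$\frac1{\ln n}\sum_{m<n}\frac{g(X_m,E)}m\to\langle g(X_1,E)\rangle>0 .$$

For $H=1/2$ this says that $\Lambda_n\sim\beta\ln n$. For $H<1/2$ and any $\eta\in(0,1)$, keeping only the terms with $m\ge n^{1-\eta}$ gives $\Lambda_n\ge n^{(1-\eta)(1-2H)}$ for large $n$. Also $\Lambda_n\le Cn^{1-2H}$.

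Now apply Eqs. (16) and (18) with $N=2^j$, and use the Borel-Cantelli lemma.

- For $H<1/2$, we get $\ln|z_n|=\Lambda_n+O(n^{1-2H-\delta})$ for some $\delta>0$.
- For $H=1/2$, the errors in Eq. (18) are summable over $j$. Moreover $M_n=o(\ln n)$ by the martingale strong law, since $\sum_n 1/(n\ln^2n)<\infty$.

Applying this to two independent initial vectors, we conclude that almost surely

$$\ln\|T_n\|=(1+o(1))\Lambda_n,\qquad 
\Lambda_n=\begin{cases}n^{1-2H+o(1)},&H<1/2,\\(\beta+o(1))\ln n,&H=1/2.\end{cases}\tag{19}$$

For $H=1/2$, Eq. (17) and Borel-Cantelli also give

$$\max_{2^j\le n\le2^{j+1}}\ln\|T_{n,2^j}\|=o(j).\tag{20}$$

Call $E$ *regular*, for a given realization, if Eq. (19) holds and, when $H=1/2$, Eq. (20) holds as well. By Fubini's theorem, almost surely almost every $E\in I$ is regular. Regularity does not depend on the value of $X_1$.

**Lemma 2.** *At a regular energy there is a solution with $\ln|u_n|=-(1+o(1))\Lambda_n$. Every solution independent of it has $\ln|u_n|=(1+o(1))\Lambda_n$.*

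*Proof.* We follow the argument of Ruelle and of Last and Simon [16]. Let $(\Theta_j,L_j)=(T_j,\Lambda_j)$ for $H<1/2$, and $(\Theta_j,L_j)=(T_{2^j},j\beta\ln2)$ for $H=1/2$. Then $L_j$ is increasing, $L_j/\ln j\to\infty$, and $\ln\|\Theta_j\|\sim L_j$. Also $\ln\|\Theta_{j+1}\Theta_j^{-1}\|=o(L_j)$.

Let $s_j$ be the unit vector most contracted by $\Theta_j$. Then

$$\|\Theta_j\|\,|\sin\angle(s_j,s_{j+1})|\le|\Theta_js_{j+1}|\le\frac{\|\Theta_{j+1}\Theta_j^{-1}\|}{\|\Theta_{j+1}\|}.$$

For any $\eta>0$ and large $j$, the angle between these directions is therefore at most $e^{-(2-\eta)L_j}$. Since $\sum_je^{-\eta L_j}<\infty$, the directions converge to some $s$, and $\angle(s_j,s)\le Ce^{-(2-2\eta)L_j}$. Hence

$$\|\Theta_j\|^{-1}\le|\Theta_js|\le\|\Theta_j\|^{-1}+C\|\Theta_j\|e^{-(2-2\eta)L_j}.$$

This gives the decay. Conservation of the Wronskian gives the growth of all other solutions. For $H=1/2$, Eq. (20) covers the sites between powers of 2. ∎

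## IV. SPECTRAL PHASES

### A. Averaging over the first coefficient

We use the spectral averaging method of Kotani and of Simon and Wolff [17]. In model O it is applied to the first bond, so the diagonal remains zero.

**Lemma 3.** *Let $Z\subset\mathbb R$ be a Lebesgue null set that depends measurably on $(X_n)_{n\ge2}$ only. Then $\mu(Z\setminus\{0\})=0$ almost surely.*

*Proof.* Any finite combination $B(1)-\sum_{n\ge2}\alpha_nB(n)$ can be written as $\sum_jb_j\xi_j$ with $b_0-b_1=1$. The Cauchy-Schwarz inequality in Fourier space gives

$$1\le\operatorname{Var}\Big(\sum_jb_j\xi_j\Big)\cdot\frac1{2\pi}\int_0^{2\pi}\frac{|1-e^{i\omega}|^2}{S(\omega)}d\omega .$$

The integral is finite by Eq. (4). Conditionally on $(X_n)_{n\ge2}$, the Gaussian variable $X_1$ therefore has positive variance. It follows that $s=t_1^2$ in model O, and $s=\varepsilon_1$ in model D, has a conditional density.

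Let $\mathfrak m(\mathcal E)=\int d\mu(x)/(x-\mathcal E)$ for $\operatorname{Im}\mathcal E>0$. Let $\mathfrak m_2$ be the same function for the chain starting at site 2.

In model O, $\mathfrak m=-1/(\mathcal E+s\mathfrak m_2)$, and so

$$\frac1s\int\frac{x\,d\mu_s(x)}{x-\mathcal E}=\partial_s\ln(\mathcal E+s\mathfrak m_2).$$

After integration over a compact interval of $s>0$, the imaginary part is bounded by $\pi$. The signed measure $\int x\,d\mu_s(x)\,ds/s$ thus has a bounded density. Its sign is that of $x$, so $\mu_s(Z\setminus\{0\})=0$ for almost every $s$.

In model D, the same argument applies to $\mathfrak m=\partial_s\ln(s-\mathcal E-\mathfrak m_2)$. ∎

The Dirichlet solution satisfies $\int\psi_n(E)^2d\mu(E)=1$. Consequently

$$\sum_n\frac{\psi_n(E)^2}{n\ln^2(n+1)}<\infty\quad\text{for }\mu\text{-almost every }E.\tag{21}$$

### B. Outside the window

Here localization is caused by wide barriers, as in Ref. [18].

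Let $U$ be a nonempty bounded open interval. By continuity of the paths, there is an $\eta\in(0,1)$ such that $X([1,1+\eta])\subset U$ with positive probability. List the integers $j_1<j_2<\cdots$, all at least 1, for which $X_n\in U$ at every site of $[e^{j_i},(1+\eta)e^{j_i}]$. By the ergodic theorem they contain a sequence of positive density, so $j_{i+1}/j_i\to1$. The central sites $n_i$ of these stretches satisfy

$$\sum_i\frac1{n_i}<\infty,\qquad n_{i+1}=n_i^{1+o(1)}.$$

Since $U$ is arbitrary, Weyl sequences supported on such stretches put every band $[v(x)-2f(x),v(x)+2f(x)]$ in the spectrum. The closure of the union of these bands is the interval in (a), and the norm bound on the hopping part gives the reverse inclusion. The stretches also give $\sum_n1/t_n=\infty$. Carleman's criterion therefore ensures essential self-adjointness in the log-normal case.

The complement of $[E_-,E_+]$ is covered by countably many compact intervals $K'$ with the following property: for some $U$ and some $\kappa<1$,

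$$2\sup_Uf\le\kappa\,|E-v(x)|\qquad(x\in U,\ E\in K').$$

Inside the corresponding stretches, Eq. (1) gives $|\psi_n|\le\kappa\max(|\psi_{n-1}|,|\psi_{n+1}|)$. Equation (21) gives $|\psi_n|\le Cn$. Iterating from the center of a stretch, we find $|\psi_{n_i}|\le Ce^{-c'n_i}$ for some $c'>0$.

Let $J_i$ be the restriction of $J$ to $n_i<n<n_{i+1}$. The energies within $n_{i+1}^{-2}$ of its spectrum form a set of length at most $2/n_{i+1}$. Those that do so for infinitely many $i$ form a null set that does not depend on $X_1$. By Lemma 3, $\mu$ gives this set no weight in $K'$.

At all other energies, Eq. (1) gives, for large $i$,

$$\max_{n_i<n<n_{i+1}}|\psi_n|\le Cn_{i+1}^2\big(|\psi_{n_i}|+|\psi_{n_{i+1}}|\big)\le\exp\big(-n_{i+1}^{1-o(1)}\big).$$

Hence $\mu$-almost every $E\notin[E_-,E_+]$ is an eigenvalue. The two points $E_\pm$ can carry only atoms. The hoppings used in these estimates all lie inside the stretches, so the log-normal case is included. This proves (a).

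### C. The metallic phase $H>1/2$

Let $\theta=(H-1/2)/2$ and $\tilde T_{n,N}=P(X_n)T_{n,N}P(X_N)^{-1}$. Choose a grid in $K$ with $O(N^3)$ points and spacing at most $N^{-3}$.

Apply Eq. (17) with a high moment, for the initial values $z_N=1$ and $z_N=i$. By Borel-Cantelli, almost surely for all large $N=2^j$, all grid energies and all $N\le n\le2N$,

$$\|\tilde T_{n,N}\|^2+\|\tilde T_{n,N}\|^{-2}=|\tilde T_{n,N}1|^2+|\tilde T_{n,N}i|^2\le2e^{2N^{-\theta}}.$$

It follows that $\ln\|\tilde T_{n,N}\|\le CN^{-\theta/2}$.

Let $E'$ be the grid point nearest to $E\in K$. The matrices at $E'$ are bounded, so $T_{n,N}(E')^{-1}T_{n,N}(E)$ is a product of at most $N$ factors $1+O(N^{-3})$. Since $P$ is Lipschitz in $E$, the bound extends to all of $K$.

Summing over $j$ shows that $T_n(E)$ is uniformly bounded on $K$. It also shows that $\ln|z_n(E)|$ converges uniformly on $K$ for the Dirichlet solution.

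To identify $\mu$ we use Carmona's approximation [19]. Replace $X_m$ by $X_n$ for all $m\ge n$. The homogeneous tail has a Weyl function with boundary value $w_n$ on $I$. The Weyl function of the modified chain is a Möbius image of it, determined by $T_n^{-1}$. It is continuous up to $I$, with imaginary part

$$\frac{\operatorname{Im}w_n}{|\psi_n+w_nt_{n-1}\psi_{n-1}|^2}=|z_n|^{-2}.$$

The modified spectral measures converge weakly to $\mu$, because each moment is eventually constant. Therefore, on $I$,

$$d\mu(E)=\frac{dE}{\pi\lim_n|z_n(E)|^2}.\tag{22}$$

This proves (b).

### D. The insulating phase and the critical line

Let $H\le1/2$. By Lemma 3, $\mu$-almost every $E\in I\setminus\{0\}$ is regular. The growing solutions of Lemma 2 violate Eq. (21). Hence, for $\mu$-almost every such $E$, the Dirichlet solution is the decaying one.

This solution is square summable if $H<1/2$, or if $H=1/2$ and $\beta>1/2$. Every eigenvalue is an atom of $\mu$, so the decay law holds for all eigenfunctions in $I\setminus\{0\}$. Together with (a), this proves (d). It also proves the first part of (c), once $E=0$ is treated in Sec. IV E.

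Now let $H=1/2$ and $\alpha=1-2\beta(E)\in(0,1)$. Let $\varphi$ be the solution with $u_1=(0,1)^T$, and let $\|\cdot\|_L$ be the $\ell^2$ norm over $1\le n\le L$, interpolated in $L$. The Jitomirskaya-Last inequality [20] states that

$$5-\sqrt{24}\le|\mathfrak m(E+i\epsilon)|\frac{\|\psi\|_L}{\|\varphi\|_L}\le5+\sqrt{24}\quad\text{when }\;2\epsilon\|\psi\|_L\|\varphi\|_L=1 .$$

By Lemma 2, $\|\psi\|_L^2=L^{1-2\beta+o(1)}$ and $\|\varphi\|_L^2=L^{1+2\beta+o(1)}$. Thus $|\mathfrak m(E+i\epsilon)|=\epsilon^{\alpha-1+o(1)}$.

Write $\mu_r=\mu([E-r,E+r])$. First,

$$\mu_r\le2r\operatorname{Im}\mathfrak m(E+ir)\le r^{\alpha-o(1)}.$$

Second, for any $\eta>0$,

$$|\mathfrak m(E+ir^{1+\eta})|\le r^{-1-\eta}\mu_r+\int_{|x-E|>r}\frac{d\mu(x)}{|x-E|}.$$

By the upper bound just proved, the integral is at most $r^{\alpha-1-o(1)}$. This is negligible compared with the left side, which is $r^{(1+\eta)(\alpha-1)+o(1)}$. Hence $\mu_r\ge r^{(1+\eta)\alpha+o(1)}$, and Eq. (6) follows.

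A local dimension strictly between 0 and 1 excludes both atoms and an absolutely continuous part.

### E. The band center

It remains to show that $\mu(\{0\})=0$ at $H=1/2$. In model D, the proof of Lemma 3 covers this point.

In model O, put $F=\ln f$ and $e_m=F(X_{m+1})-F(X_m)$. The product formula for the zero-energy solution [2] gives

$$\ln|\psi_{2j+1}(0)|=-\sum_{m\le2j,\ m\text{ odd}}e_m=\frac12\sum_{m\le2j}(-1)^me_m+O(1).$$

By Eq. (10),

$$e_m=\frac{F'(X_m)\xi_m}{\sqrt m}+\frac{F''(X_m)(\xi_m^2-1)}{2m}+\frac{F''(X_m)-X_mF'(X_m)}{2m}+\mathcal O(m^{-3/2}).$$

The first two terms are martingale differences of variance $O(1/m)$, so their alternating sum is $o(\ln j)$. Consecutive values of the third term differ by $\mathcal O(m^{-3/2})$, so its alternating sum converges.

Thus $|\psi_{2j+1}(0)|=j^{o(1)}$, and 0 is not an eigenvalue. This completes the proof of the theorem. ∎

## V. CONCLUSION

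The threshold $H=1/2$ of Ref. [2] marks a change of spectral type of one infinite chain. For off-diagonal disorder, the spectrum in the window $|E|<2t_-$ is

$$\begin{cases}\text{purely absolutely continuous},&H>1/2,\\ \text{singular continuous of dimension }1-2\beta(E),&H=1/2,\ \beta(E)<1/2,\\ \text{pure point with power-law decay},&H=1/2,\ \beta(E)>1/2,\\ \text{pure point with decay }\exp(-n^{1-2H+o(1)}),&H<1/2,\end{cases}$$

where $\beta(E)=2\langle f^2f'^2/(4f^2-E^2)^2\rangle$ increases with $|E|$. For $H>1/2$ the energies $\pm2t_-$ are exact mobility edges.

Three features of this diagram are not visible in the band-center calculation:

- The disorder strength matters on the critical line. The singular continuous phase exists exactly when $\langle(f'/f)^2\rangle<4$.
- A metallic band requires hopping that is bounded away from zero. With the local normalization, log-normal hopping is localized for every $H$.
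- For $0<H<1/2$, the local decay rate is $n^{-2H}g$, which has the form of the weak-disorder formula of Izrailev and Krokhin [21]. The ordinary Lyapunov exponent therefore vanishes, although the spectrum is pure point. In this model, a diverging localization length for all $H>0$, as in Ref. [6], is compatible with a spectral transition at $H=1/2$.

These results concern the chain of Eq. (2). We have not studied the size-dependent ensembles of Refs. [1,2], nor dynamical localization.

## APPENDIX

*Construction of $Y_n$ and $D_n$.* In the Mandelbrot-Van Ness representation [22],

$$\xi_n=\int_{-\infty}^{n+1}h(n+1-s)\,dW_s,\qquad h(u)=C_H\big[u_+^{H-1/2}-(u-1)_+^{H-1/2}\big],$$

where $u_+^0$ means the indicator of $u>0$. We take $\mathcal F_n$ to be generated by the increments of $W$ before time $n$. The kernel $h$ is square integrable, and $|h^{(p)}(u)|\le C_pu^{H-3/2-p}$ for $u\ge2$.

With $\tau=e^{-2ik}$, put $y(u,k)=\sum_{j\ge0}\tau^jh(u+j)$. Let $\nabla h(u)=h(u+1)-h(u)$. Five summations by parts give

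$$y(u,k)=\sum_{p=0}^4\frac{\tau^p\,\nabla^ph(u)}{(1-\tau)^{p+1}}+\frac{\tau^5}{(1-\tau)^5}\sum_{j\ge0}\tau^j\nabla^5h(u+j).$$

For $u\ge2$ and $k\in\mathcal K$, the function $y$ and its first four $k$-derivatives are therefore $O(u^{H-3/2})$. For $u<2$, use $y(u)=h(u)+\tau h(u+1)+\tau^2y(u+2)$.

It follows that $h(u)$, $y(u,k)$, $y(u+1,k)$ and these derivatives are all dominated by one function $\Phi\in L^2(0,\infty)$, with $\Phi(u)\le Cu^{H-3/2}$ for $u\ge2$. Define

$$Y_n(k)=\int_{-\infty}^ny(n+1-s,k)\,dW_s,\qquad D_n(k)=\int_n^{n+1}y(n+1-s,k)\,dW_s .\tag{A1}$$

Sobolev embedding in $k$ gives $C^3$ versions whose norms have all moments. The identity $h(u)=y(u,k)-\tau y(u+1,k)$ gives Eq. (13).

The series $Y_{n+1}=\sum_{j\ge0}\tau^j\,\mathbb E[\xi_{n+1+j}|\mathcal F_{n+1}]$ converges in $L^2$. Hence

$$\langle\tau\xi_nY_{n+1}\rangle=\sum_{j\ge1}\tau^j\langle\xi_0\xi_j\rangle .$$

For $H\le1/2$ the covariances are summable, and Eq. (14) follows.

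*Block averages.* Let $H\le1/2$. Take one of $\xi_n$, $Y_{n+1}(k)$, $Y'_{n+1}(k)$, and one of the same variables with $n$ replaced by $n+j$. The modulus of their covariance is at most

$$\int_0^\infty\Phi(u)\Phi(u+j)\,du\le C(1+j)^{H-1}\le C(1+j)^{-1/2}.\tag{A2}$$

Let $Z_n(k)$ be $\xi_n^2$, $\xi_nY_{n+1}(k)$ or $\xi_nY'_{n+1}(k)$. By Wick's theorem and Eq. (A2), the covariance of $Z_n$ and $Z_{n+j}$ is $O(1/(1+j))$. For $q\in\{0,1,2\}$, set

$$\Sigma(k)=\sum_{j<\ell}e^{-2iqkj}\big[Z_{m+j}(k)-\langle Z_0(k)\rangle\big].$$

Then $\|\Sigma(k)\|_2^2\le C\ell\ln(2\ell)$. Since $\Sigma(k)$ lies in the second Wiener chaos, hypercontractivity gives the same bound for $\|\Sigma(k)\|_8^2$. The triangle inequality gives $\|\Sigma'(k)\|_8\le C\ell^2$.

Finally,

$$\sup_{\mathcal K}|\Sigma|^8\le C\int_{\mathcal K}\big(|\Sigma|^8+|\Sigma|^7|\Sigma'|\big)\,dk .$$

By Hölder's inequality, the mean of the right side is at most $C[\ell\ln(2\ell)]^{7/2}\ell^2\le C\ell^6$. Therefore

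$$\Big\|\sup_{k\in\mathcal K}|\Sigma(k)|\Big\|_8\le C\ell^{3/4}.\tag{A3}$$

## REFERENCES

[1] F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. **81**, 3735 (1998).

[2] H. Cheraghchi, S. M. Fazeli, and K. Esfarjani, arXiv:cond-mat/0507274.

[3] J. W. Kantelhardt, S. Russ, A. Bunde, S. Havlin, and I. Webman, Phys. Rev. Lett. **84**, 198 (2000); S. Russ, J. W. Kantelhardt, A. Bunde, and S. Havlin, Phys. Rev. B **64**, 134209 (2001).

[4] G. M. Petersen and N. Sandler, arXiv:1302.5330.

[5] A. M. García-García and E. Cuevas, Phys. Rev. B **79**, 073104 (2009).

[6] J. P. Santos Pires *et al.*, arXiv:1903.02335.

[7] B. Hetényi, L. M. Martelo, and A. Lászlóffy, arXiv:2604.06400.

[8] F. Delyon, B. Simon, and B. Souillard, Ann. Inst. H. Poincaré Phys. Théor. **42**, 283 (1985). For a continuum model with Markov noise, see S. Kotani and N. Ushiroya, Commun. Math. Phys. **115**, 247 (1988).

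[9] A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. **194**, 1 (1998).

[10] S. Das Sarma, S. He, and X. C. Xie, Phys. Rev. Lett. **61**, 2144 (1988); G. Stolz, Manuscripta Math. **84**, 245 (1994).

[11] Y. Last and M. Lukic, arXiv:1702.05245.

[12] S. A. Denisov, arXiv:0908.3681.

[13] J. Lamperti, Trans. Amer. Math. Soc. **104**, 62 (1962).

[14] J. Beran, *Statistics for Long-Memory Processes* (Chapman and Hall, 1994), Chap. 2.

[15] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969); M. Peligrad and W. B. Wu, Ann. Probab. **38**, 2009 (2010). For Prüfer expansions with strongly mixing noise, see V. Chulaevsky and T. Spencer, Commun. Math. Phys. **168**, 455 (1995), and C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702052.

[16] D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979); Y. Last and B. Simon, Invent. Math. **135**, 329 (1999).

[17] S. Kotani, Contemp. Math. **50**, 277 (1986); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

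[18] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989); W. Kirsch, S. A. Molchanov, and L. A. Pastur, Funct. Anal. Appl. **24**, 176 (1990).

[19] R. Carmona, J. Funct. Anal. **51**, 229 (1983).

[20] S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999). For Jacobi matrices, see G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Sec. 3.3.

[21] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[22] B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. **10**, 422 (1968).
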